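\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{thm:ellipsoid}}
\newtheorem*{thmB}{Theorems~\ref{thm:boxes} and~\ref{thm:generic}}
\newtheorem*{thmC}{Theorem~\ref{thm:determined}}
\newtheorem*{thmD}{Theorems~\ref{thm:matrix} and~\ref{thm:many}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\micro}{\widehat{w}}
\newcommand{\define}{\textbf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}

\begin{document}

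\title{The magnitude function and the shape of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two questions about the magnitude function of a convex body in Euclidean space. Barcel\'o and Carbery proved that this function is rational for odd-dimensional balls, and asked whether it is rational for all convex bodies of odd dimension. We show that in every odd dimension \(n\ge3\) it is transcendental for almost every box and for a generic convex body. The proof uses the \emph{microscopic weighting} of Roff and Willerton, whose energy turns out to distinguish ellipsoids from all other convex bodies. The second question is whether the magnitude function determines a convex body up to isometry. The microscopic weighting shows that it determines every ellipse and every three-dimensional ellipsoid among smooth convex bodies. In each dimension \(n\ge6\), however, there are non-isometric convex bodies with the same magnitude function. The simplest pair consists of a ball for the operator norm and a ball for the trace norm on real \(2\times3\) matrices.
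\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns two questions about the magnitude function of a convex body in \(\R^n\). Is it always a rational function when \(n\) is odd? And does it determine the body up to isometry? We will see that the answer to both is no.

Much of what is known about the magnitude of convex bodies concerns large scales, where magnitude is governed by local geometry. Roff and Willerton \cite{RW} have recently looked at the other end. Their idea is to let the scale tend to zero in the weightings from which magnitude is computed. The limit, called the microscopic weighting, maximizes an energy integral, and its energy is the derivative of the magnitude function at zero. They establish this for finite spaces of strictly negative type, and propose that for compact subsets of \(\R^n\) the limit should be taken among distributions.

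On a convex body, the energy of the microscopic weighting is at most half the first intrinsic volume, and we will show that equality holds only for ellipsoids. So the derivative at zero is sensitive to the global shape of the body. A rational function, on the other hand, is determined by its expansion at infinity. The conflict between these two facts answers the first question. The characterization of ellipsoids also gives positive results on the second question, while the description of weightings as energy maximizers leads to counterexamples.

We first recall the definition of the magnitude function, then describe the two questions and the earlier work on them, and finally state the results.

\subsection{The magnitude function of a compact set}

Magnitude was introduced by Leinster \cite{Leinster}. For a non-empty compact set \(Y\subset\R^n\), the \define{magnitude function} \(\mu_Y\colon(0,\infty)\to[1,\infty)\) can be defined by
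\begin{equation}\label{eq:magnitude}
\frac1{\mu_Y(t)}=\inf_\nu\iint e^{-t|x-y|}\dd\nu(x)\dd\nu(y),
\end{equation}
where \(\nu\) ranges over the finitely supported signed measures of mass one on \(Y\); see \cite{Meckes13,Meckes20}. It is an isometric invariant, it is monotone under inclusion, and it satisfies \(\mu_{\lambda Y}(t)=\mu_Y(\lambda t)\). Writing \(\omega_n\) for the volume of the unit ball \(B^n\), one has \cite[Theorem~1]{BC}
\begin{equation}\label{eq:volume}
\lim_{t\to\infty}\frac{\mu_Y(t)}{t^n}=\frac{\vol(Y)}{n!\,\omega_n}.
\end{equation}

By a \define{convex body} we mean a compact convex set with non-empty interior, and by a \define{smooth domain} the closure of a bounded open set with \(C^\infty\) boundary. Ellipses and ellipsoids are solid. A convex body \(K\) has support function \(h_K(\xi)=\max_{x\in K}\langle x,\xi\rangle\) and intrinsic volumes \(V_0(K),\dots,V_n(K)\) \cite{Schneider}. The one that matters most here is
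\[
V_1(K)=\frac1{\omega_{n-1}}\int_{S^{n-1}}h_K(u)\dd u.
\]
For a box this is the sum of the \(n\) side lengths, and in the plane it is half the perimeter.

\subsection{Two questions}

Barcel\'o and Carbery \cite{BC} proved that the magnitude function of an odd-dimensional ball is rational, and Willerton \cite{Willerton} expressed it as a ratio of Hankel determinants. In the introduction to \cite{BC} the authors ask whether rationality holds for general convex bodies in odd dimensions. Gimperlein and Goffeng \cite{GG} showed that for smooth domains in odd dimensions the magnitude function is at least meromorphic. They also computed it for a three-dimensional spherical shell, where it is not rational. The exponential terms in their formula come from the cavity, so the example does not bear on convex bodies.

The second question is modelled on Kac's question about the shape of a drum. Gimperlein, Goffeng and Louca \cite[\S3.3]{GGL} ask whether the magnitude function determines a compact domain up to isometry. Using their large-scale expansion and the isoperimetric inequality, they prove that balls are determined among smooth domains. They also record a non-convex counterexample due to Meckes: in odd dimensions, a spherical cavity can be moved around inside a ball without changing the magnitude function. This again relies on a cavity. As far as we know, the convex case has been open in every dimension greater than one, and no smooth convex body other than a ball was known to be determined.

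\subsection{Outline of the paper}

Section~\ref{sec:energy} describes the weightings on a compact set, and their microscopic limit, as maximizers of energy. In Section~\ref{sec:convex} we specialize to convex bodies and prove the statement on which the applications of the microscopic weighting rest.

\begin{thmA}
Every convex body \(K\) satisfies \(\mu_K'(0)\le\frac12V_1(K)\), with equality if and only if \(K\) is an ellipsoid.
\end{thmA}

The inequality is due to Meckes \cite{Meckes20}; what we need is the case of equality. In Section~\ref{sec:transcendental} we use it to answer the question of Barcel\'o and Carbery. Call a function \(f\) on \((0,\infty)\) \define{algebraic} if \(P(t,f(t))\equiv0\) for some non-zero real polynomial \(P\), and \define{transcendental} otherwise. Rational functions are algebraic.

\begin{thmB}
Let \(n\ge3\) be odd. For almost every choice of side lengths, a box in \(\R^n\) has transcendental magnitude function. Moreover, the convex bodies in \(\R^n\) with algebraic magnitude function form a meagre set in the Hausdorff metric.
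\end{thmB}

Section~\ref{sec:shape} deals with the second question. In dimensions two and three, both sides of the inequality in Theorem~\ref{thm:ellipsoid} can be read from the magnitude function, one at each end. This gives a positive result.

\begin{thmC}
The magnitude function determines every ellipse among connected smooth domains in \(\R^2\), and every ellipsoid among smooth convex bodies in \(\R^3\).
\end{thmC}

The general answer is negative. Here we use the energy-maximizing property at every scale, and not the limit itself. Identify \(\R^6\) with the real \(2\times3\) matrices, and write \(s_1\ge s_2\ge0\) for the singular values.

\begin{thmD}
The convex bodies \(\{s_1\le1\}\) and \(\{s_1+s_2\le\sqrt2\}\) in \(\R^6\) have the same magnitude function and are not isometric. For every \(n\ge6\) there are \(2^{\lfloor n/6\rfloor}\) pairwise non-isometric convex bodies in \(\R^n\) with the same magnitude function. These can be taken arbitrarily close to \(B^n\), with real-analytic boundaries of positive curvature.
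\end{thmD}

The proofs of three auxiliary propositions are postponed to Section~\ref{sec:proofs}.

\section{Weightings and energy}\label{sec:energy}

We begin by setting up the microscopic weighting in the form we will use. Pendyala \cite{Pendyala} has identified the derivative of the magnitude function at zero with the maximal energy for all compact spaces of negative type, as conjectured in \cite{RW}. We claim no novelty for this section, but include a proof because we need the maximizing distribution itself.

For \(t\ge0\), put
\[
p_t(\xi)=\frac1{\pi\omega_{n-1}}\bigl(t^2+|\xi|^2\bigr)^{-(n+1)/2}.
\]
When \(t>0\), the function \(tp_t\) is the Poisson kernel, so \(e^{-t|x|}=t\int e^{i\langle x,\xi\rangle}p_t(\xi)\dd\xi\). Write \(F_\nu(\xi)=\langle\nu,e^{-i\langle\cdot,\xi\rangle}\rangle\) for the Fourier transform of a compactly supported distribution \(\nu\). The \define{mass} of \(\nu\) is \(F_\nu(0)\). The double integral in \eqref{eq:magnitude} is equal to
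\[
\|\nu\|_t^2\coloneqq t\int|F_\nu|^2p_t\dd\xi .
\]
For \(t>0\) these are equivalent Hilbert norms on the Sobolev space \(H^{-(n+1)/2}(\R^n)\).

Following Meckes \cite{Meckes15}, let \(\W(Y)\) be the closure in that space of the finitely supported real measures on \(Y\). Its elements are distributions supported on \(Y\). It contains every finite signed measure on \(Y\), as one sees by discretizing the measure and applying dominated convergence to the Fourier transforms. If \(B\) is a closed ball containing \(Y\) in its interior, then multiplying by a cut-off function gives
\begin{equation}\label{eq:pairing}
|\langle\nu,f\rangle|\le C\|\nu\|_1\|f\|_{C^{n+1}(B)}
\end{equation}
for \(\nu\in\W(Y)\) and smooth \(f\). In particular, mass is a continuous functional on \(\W(Y)\). The \define{weighting} \(w_t\in\W(Y)\) is the element that represents this functional with respect to the inner product of \(\|\cdot\|_t\).

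\begin{definition}
For \(t\ge0\), the \define{energy at scale \(t\)} of an element \(\nu\in\W(Y)\) of mass one is
\[
I_t(\nu)=\int\bigl(1-|F_\nu|^2\bigr)p_t\dd\xi .
\]
\end{definition}

The integral converges absolutely even when \(t=0\), because \(1-|F_\nu|^2\) is smooth, even, and zero at the origin. For a measure, \(I_0(\nu)=\iint|x-y|\dd\nu\dd\nu\) is the energy considered in \cite{RW}. For \(t>0\) we have \(I_t(\nu)=(1-\|\nu\|_t^2)/t\). By \eqref{eq:magnitude} and the Cauchy--Schwarz inequality, \(w_t/\mu_Y(t)\) is therefore the unique maximizer of \(I_t\), and
\begin{equation}\label{eq:max-energy}
\max I_t=\frac1t\Bigl(1-\frac1{\mu_Y(t)}\Bigr).
\end{equation}

As in the finite case, the way to let \(t\to0\) is to split off the mass. What remains is a small perturbation of an invertible operator.

\begin{prop}\label{prop:micro}
Let \(Y\subset\R^n\) be compact and non-empty. As \(t\to0\), the weightings \(w_t\) converge in \(\W(Y)\) to the unique maximizer \(\micro\) of \(I_0\), and
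\[
\mu_Y(t)=1+I_0(\micro)\,t+o(t).
\]
\end{prop}

The distribution \(\micro\) is the \define{microscopic weighting} on \(Y\) in the sense of \cite[\S6.2]{RW}. We write \(\mu_Y'(0)\) for \(I_0(\micro)\).

\begin{proof}
Translate so that \(0\in Y\). The elements of mass one are \(\delta_0+\sigma\), with \(\sigma\) in the closed subspace \(\W_0\subset\W(Y)\) of elements of mass zero. We have \(I_t(\delta_0+\sigma)=L_t(\sigma)-Q_t(\sigma)\), where
\[
L_t(\sigma)=-2\int(\re F_\sigma)\,p_t\dd\xi,\qquad Q_t(\sigma)=\int|F_\sigma|^2p_t\dd\xi .
\]
For \(|\xi|\le1\), apply \eqref{eq:pairing} to \(e^{-i\langle\cdot,\xi\rangle}-1\) and to its real part. This gives
\[
|F_\sigma(\xi)|\le C|\xi|\,\|\sigma\|_1,\qquad|\re F_\sigma(\xi)|\le C|\xi|^2\|\sigma\|_1 .
\]
On this region \(|\xi|^2p_0\) is integrable, and \(p_t\) increases to \(p_0\) as \(t\to0\). On the region \(|\xi|>1\) we have \(p_0\le Cp_1\), the function \(p_1\) is integrable, and \(p_t/p_0\to1\) uniformly. It follows that \(L_t\) and \(Q_t\) are bounded forms on \(\W_0\) for \(0\le t\le1\), and that they converge in norm to \(L_0\) and \(Q_0\).

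Since \(Q_t(\sigma)\ge\|\sigma\|_1^2\) for \(0\le t\le1\), the operator associated to \(Q_t\) is invertible. So the unique maximizer \(\frac12Q_t^{-1}L_t\) and the maximal value are continuous at \(t=0\). By \eqref{eq:max-energy}, \(\mu_Y(t)\to1\) and \((\mu_Y(t)-1)/t\to\max I_0\). Finally, \(w_t\) is \(\mu_Y(t)\) times the maximizer of \(I_t\), so it converges to the maximizer of \(I_0\).
\end{proof}

\section{The microscopic weighting on a convex body}\label{sec:convex}

On an interval, energy is maximized by placing half of the mass at each end. In higher dimensions, the energy of a distribution is an average of the energies of its projections to lines, a device that goes back to Alexander and Stolarsky \cite{AS}. The best one could hope for on a convex body \(K\) is thus a distribution whose \emph{every} projection sits at the two ends of the projection of \(K\), with equal masses. Its Fourier transform would be
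\[
E_K(\xi)=\tfrac12\bigl(e^{-ih_K(\xi)}+e^{ih_K(-\xi)}\bigr).
\]
The next lemma measures how far a given distribution falls short of this.

\begin{lemma}\label{lem:deficit}
Let \(K\subset\R^n\) be a convex body and let \(\nu\in\W(K)\) have mass one. Then
\[
I_0(\nu)=\tfrac12V_1(K)-\int|F_\nu-E_K|^2p_0\dd\xi .
\]
\end{lemma}

\begin{proof}
In polar coordinates,
\begin{equation}\label{eq:polar}
I_0(\nu)=\frac1{2\pi\omega_{n-1}}\int_{S^{n-1}}\int_\R\frac{1-|F_\nu(ru)|^2}{r^2}\dd r\dd u .
\end{equation}
The inner integral converges absolutely for almost every \(u\). For such \(u\), let \(b=\frac12(h_K(u)+h_K(-u))\). We claim that
\begin{equation}\label{eq:line}
\int_\R\frac{1-|F_\nu(ru)|^2}{r^2}\dd r=\pi b-\int_\R\frac{|F_\nu(ru)-E_K(ru)|^2}{r^2}\dd r .
\end{equation}

Neither side changes if \(K\) and \(\nu\) are translated together. So we may assume that \(x\mapsto\langle x,u\rangle\) maps \(K\) onto \([-b,b]\), in which case \(E_K(ru)=\cos br\). The image of \(\nu\) under this map has mass one, so it can be written as \(\frac12(\delta_{-b}+\delta_b)+g'\) with \(g\) a real distribution supported on \([-b,b]\). Thus
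\[
F_\nu(ru)=\cos br+irF_g(r).
\]
By our choice of \(u\), the smooth function \(F_g\) is square-integrable, so \(g\in L^2[-b,b]\). Expanding the square,
\[
\frac{1-|F_\nu(ru)|^2}{r^2}=\frac{\sin^2br}{r^2}-|F_g(r)|^2-2\int_{-b}^bg(s)\,\frac{\cos br\,\sin sr}r\dd s .
\]
Integrate over \([-R,R]\) and let \(R\to\infty\). The first term contributes \(\pi b\). The integrals \(\int_{-R}^Rr^{-1}\cos br\sin sr\dd r\) are uniformly bounded, and tend to zero when \(|s|<b\), so the last term contributes nothing. This proves \eqref{eq:line}, and substituting into \eqref{eq:polar} gives the lemma.
\end{proof}

\begin{theorem}\label{thm:ellipsoid}
Every convex body \(K\) satisfies \(\mu_K'(0)\le\frac12V_1(K)\), with equality if and only if \(K\) is an ellipsoid. The microscopic weighting on an ellipsoid \(K\) centred at the origin has Fourier transform \(\cos h_K\).
\end{theorem}

\begin{proof}
The inequality follows from Proposition~\ref{prop:micro} and Lemma~\ref{lem:deficit}. If equality holds, then \(F_{\micro}=E_K\). Differentiating once and twice along the line through a unit vector \(u\), at the origin, we obtain
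\[
\bigl\langle\micro,\langle\cdot,u\rangle\bigr\rangle=\frac{h_K(u)-h_K(-u)}2,\qquad
\bigl\langle\micro,\langle\cdot,u\rangle^2\bigr\rangle=\frac{h_K(u)^2+h_K(-u)^2}2 .
\]
Translate \(K\) so that the first moments of \(\micro\) vanish. The first equation then says that \(h_K\) is even, and the second that \(h_K^2\) is a quadratic form. So \(K\) is an ellipsoid.

Conversely, let \(K\) be an ellipsoid centred at the origin, so that \(E_K=\cos h_K\). The function \(\cos|\xi|\) is the Fourier transform of the solution at time one of the wave equation with initial data \((\delta_0,0)\), and that solution is a real distribution supported on \(B^n\). Applying a linear map, we obtain a real distribution \(\nu\) supported on \(K\) with \(F_\nu=\cos h_K\).

To see that \(\nu\in\W(K)\), take a smooth probability density \(\phi\) supported on \(K\). For \(0<\lambda<1\), the product \(F_\nu(\lambda\xi)F_\phi((1-\lambda)\xi)\) is the Fourier transform of a smooth function supported on \(\lambda K+(1-\lambda)K=K\). As \(\lambda\to1\) these products converge boundedly to \(F_\nu\), and hence converge in \(L^2(p_1\dd\xi)\). So \(\nu\in\W(K)\), and Lemma~\ref{lem:deficit} shows that \(\nu\) maximizes \(I_0\), with energy \(\frac12V_1(K)\).
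\end{proof}

\begin{example}
In \(\R^3\), the uniform probability measure on the sphere of radius \(r\) has Fourier transform \(\sin(r|\xi|)/(r|\xi|)\). Adding this to its derivative in \(r\), at \(r=1\), gives \(\cos|\xi|\). We recover the microscopic weighting on \(B^3\) found in \cite[\S6.3]{RW}.
\end{example}

\begin{remark}
Several parts of Theorem~\ref{thm:ellipsoid} have precedents. Meckes \cite{Meckes20} proved the inequality, proved equality for odd-dimensional balls, and conjectured equality in general. The maximal energy was computed for balls by Hinrichs, Nickolas and Wolf \cite{HNW}, and for ellipsoids by Carando, Galicer and Pinasco \cite{CGP}. The use of moments to recognize an ellipsoid from a distribution whose projections live on the supporting hyperplanes is a simple case of an argument of Boman \cite{Boman}. The role of the microscopic weighting is to supply such a distribution.
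\end{remark}

\section{Convex bodies with transcendental magnitude function}\label{sec:transcendental}

Throughout this section, \(n\ge3\) is odd. In Section~\ref{sec:tools} we record two general properties of magnitude. In Section~\ref{sec:boxes} we combine them with Theorem~\ref{thm:ellipsoid} to deal with boxes, and in Section~\ref{sec:generic} we pass to generic convex bodies.

\subsection{Locality and analyticity}\label{sec:tools}

The first property is an inclusion--exclusion principle at large scales. For smooth domains, such a principle is proved in \cite{GG,GGL}. We need a version that allows corners.

\begin{prop}\label{prop:local}
Let \(A,B\subset\R^n\) be compact sets which intersect. Suppose that \(A\setminus B\subset\{x_1\le-\delta\}\) and \(B\setminus A\subset\{x_1\ge\delta\}\) for some \(\delta>0\). Then there is \(c>0\) such that
\[
\mu_{A\cup B}(t)+\mu_{A\cap B}(t)-\mu_A(t)-\mu_B(t)=O(e^{-ct})\quad\text{as }t\to\infty .
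\]
\end{prop}

For the second property, let \(\Psi_0,\dots,\Psi_k\colon\R^n\to\R^n\) be smooth maps, each agreeing with a linear map outside a compact set. Suppose that \(\Phi_s=\Psi_0+\sum_js_j\Psi_j\) is a diffeomorphism for all \(s\) in a connected open set \(S\subset\R^k\). If \(Y\) is compact and non-empty, we call the family of sets \(Y_s=\Phi_s(Y)\) a \define{deformation}.

\begin{prop}\label{prop:analytic}
For every deformation \((Y_s)_{s\in S}\) and every \(t>0\), the function \(s\mapsto\mu_{Y_s}(t)\) is real-analytic.
\end{prop}

Both propositions are proved in Section~\ref{sec:proofs}. Taking the \(\Phi_s\) to be dilations, we see that every magnitude function is real-analytic on \((0,\infty)\).

For \(d\ge1\), let \(\A_d\) be the class of compact sets \(Y\) for which the functions \(t^i\mu_Y(t)^j\), with \(0\le i,j\le d\), are linearly dependent. Thus \(\mu_Y\) is algebraic if and only if \(Y\in\A_d\) for some \(d\).

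\begin{lemma}\label{lem:dichotomy}
Let \(d\ge1\).
\begin{enumerate}
\item For every deformation \((Y_s)_{s\in S}\), the set \(\{s\mid Y_s\in\A_d\}\) is either all of \(S\) or has measure zero.
\item The convex bodies in \(\A_d\) form a closed subset of the space of convex bodies.
\end{enumerate}
\end{lemma}

\begin{proof}
Functions \(f_1,\dots,f_N\) are linearly dependent if and only if \(\det(f_i(t_j))=0\) for all \(t_1,\dots,t_N\). So \(\A_d\) is defined by the vanishing of a family of polynomials, each in finitely many values of \(\mu_Y\). Along a deformation these are real-analytic functions of \(s\), which gives (1).

For (2), it suffices to check that \(K\mapsto\mu_K(t)\) is continuous. Put the origin in the interior of \(K\). Given \(\varepsilon>0\), every convex body close enough to \(K\) lies between \((1-\varepsilon)K\) and \((1+\varepsilon)K\). Its magnitude at scale \(t\) then lies between \(\mu_K((1-\varepsilon)t)\) and \(\mu_K((1+\varepsilon)t)\), and \(\mu_K\) is continuous.
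\end{proof}

\subsection{Almost every box has transcendental magnitude function}\label{sec:boxes}

For \(a\in(0,\infty)^n\), let \(R_a=[0,a_1]\times\dots\times[0,a_n]\). If all boxes had algebraic magnitude functions, then the inclusion--exclusion principle for boxes would be exact, and would persist down to the microscopic scale. We will see that Theorem~\ref{thm:ellipsoid} forbids this.

\begin{theorem}\label{thm:boxes}
Let \(n\ge3\) be odd. For almost every \(a\in(0,\infty)^n\), the magnitude function of \(R_a\) is transcendental. In particular, it is not rational.
\end{theorem}

\begin{proof}
The boxes \(R_a\) form a deformation of the unit cube. If the theorem fails, then for some \(d\) the set \(\{a\mid R_a\in\A_d\}\) has positive measure. By Lemma~\ref{lem:dichotomy}, \emph{every} box then has algebraic magnitude function.

Fix \(a\), an index \(i\), and \(0<\varepsilon<a_i\). The union of \(R_a\) and \(R_a+\varepsilon e_i\) is \(R_{a+\varepsilon e_i}\), and their intersection is a translate of \(R_{a-\varepsilon e_i}\). The two set differences are separated by a slab of width \(a_i-\varepsilon\). So by Proposition~\ref{prop:local}, the function
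\[
g=\mu_{R_{a+\varepsilon e_i}}+\mu_{R_{a-\varepsilon e_i}}-2\mu_{R_a}
\]
decays exponentially.

The real-analytic functions on \((0,\infty)\) form an integral domain, and the algebraic ones form a subring. Hence \(g\) is algebraic. If \(g\ne0\), then after cancelling a power of \(g\) we have a relation
\[
P_0(t)+P_1(t)g(t)+\dots+P_k(t)g(t)^k=0
\]
with polynomials \(P_j\) and \(P_0\ne0\). But then \(P_0(t)\to0\) as \(t\to\infty\), which is impossible. So \(g=0\).

Now let \(f(a)=\mu_{R_a}'(0)\). Differentiating the identity \(g=0\) at zero gives
\[
f(a+\varepsilon e_i)+f(a-\varepsilon e_i)=2f(a).
\]
Since \(f\) is monotone in each variable, it is affine in each variable, and is therefore a polynomial. Since \(f(\lambda a)=\lambda f(a)\), it is linear: \(f(a)=\sum_i\gamma_ia_i\).

The box \(R_a\) contains two points at distance \(a_i\), and this pair has magnitude function \(2/(1+e^{-a_it})\). Hence \(f(a)\ge a_i/2\). Letting the other sides tend to zero, we find that \(\gamma_i\ge\frac12\). Therefore
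\[
\mu_{R_a}'(0)\ge\tfrac12\sum_ia_i=\tfrac12V_1(R_a).
\]
As a box is not an ellipsoid, this contradicts Theorem~\ref{thm:ellipsoid}.
\end{proof}

\subsection{Generic convex bodies}\label{sec:generic}

With the Hausdorff metric, the convex bodies in \(\R^n\) form a Baire space. Those with smooth boundary of positive curvature are dense in it \cite[\S3.4]{Schneider}.

\begin{theorem}\label{thm:generic}
Let \(n\ge3\) be odd. The convex bodies in \(\R^n\) with algebraic magnitude function form a meagre set.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dichotomy}(2), it is enough to show that no \(\A_d\) contains a non-empty open set of convex bodies. Suppose that \(\A_d\) contains a neighbourhood of \(K_0\), which we may take to be smooth and positively curved. Let \(K_1\) be any smooth convex body. Place the origin in the interior of both, and let \(\varrho_0\) and \(\varrho_1\) be their radial functions.

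Choose a smooth function \(\chi\) with compact support in \((0,\infty)\), equal to one on an interval containing \(1\) and all values of \(\varrho_0\) and \(\varrho_1\). Let \(\Theta_i\) be the time-one flow of the vector field \(\chi(|x|)\log\varrho_i(x/|x|)\,x\). Then \(\Theta_i(B^n)=K_i\). Moreover, \(\Theta_i\) is the identity near zero and near infinity, and it maps each ray from the origin to itself with positive derivative.

These last properties pass to \(\Phi_s=(1-s)\Theta_0+s\Theta_1\) for \(s\) in an open interval containing \([0,1]\). So the sets \(K_s=\Phi_s(B^n)\) form a deformation. For \(s\) near zero, \(K_s\) has positively curved boundary, so it is a convex body close to \(K_0\) and belongs to \(\A_d\). By Lemma~\ref{lem:dichotomy}(1), \(K_1\in\A_d\).

Thus \(\A_d\) contains every smooth convex body. By Lemma~\ref{lem:dichotomy}(2) it contains every convex body, contrary to Theorem~\ref{thm:boxes}.
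\end{proof}

\section{Recovering a convex body from its magnitude function}\label{sec:shape}

We now ask whether the magnitude function determines a convex body. Section~\ref{sec:ellipses} gives the positive result for ellipsoids. Section~\ref{sec:twins} introduces an operation on sets which preserves the magnitude function, and Section~\ref{sec:counter} uses it to construct counterexamples.

\subsection{Ellipses and ellipsoids}\label{sec:ellipses}

We need two known expansions as \(t\to\infty\). For a smooth domain \(Y\subset\R^2\), Gimperlein, Goffeng and Louca \cite[Theorem~1.1]{GGL} prove that
\begin{equation}\label{eq:plane}
2\pi\,\mu_Y(t)=\vol(Y)\,t^2+\tfrac32\per(Y)\,t+O(1),
\end{equation}
where \(\per(Y)\) is the total length of \(\partial Y\). For a smooth convex body \(K\subset\R^3\), Gimperlein and Goffeng \cite{GG} prove that
\begin{equation}\label{eq:space}
8\pi\,\mu_K(t)=V_3(K)\,t^3+4V_2(K)\,t^2+4\pi V_1(K)\,t+O(1).
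\end{equation}
We also use the theorem of Petrov and Tarasov \cite{PT} that an ellipsoid in \(\R^3\) is determined up to isometry by \(V_1\), \(V_2\) and \(V_3\).

\begin{theorem}\label{thm:determined}
Let \(E\subset\R^n\) be an ellipsoid and suppose that \(\mu_Y=\mu_E\), where either
\begin{enumerate}
\item \(n=2\) and \(Y\subset\R^2\) is a connected smooth domain, or
\item \(n=3\) and \(Y\subset\R^3\) is a smooth convex body.
\end{enumerate}
Then \(Y\) is isometric to \(E\).
\end{theorem}

\begin{proof}
In case (1), equation \eqref{eq:plane} shows that \(Y\) and \(E\) have the same area and perimeter. Let \(K\) be the convex hull of \(Y\). As \(Y\) is connected, \(K\) is the convex hull of its outer boundary curve, so \(\per(K)\le\per(Y)\). By Theorem~\ref{thm:ellipsoid},
\[
\tfrac14\per(E)=\mu_E'(0)=\mu_Y'(0)\le\mu_K'(0)\le\tfrac14\per(K)\le\tfrac14\per(Y).
\]
Equality holds throughout, so \(K\) is an ellipse. Every point of \(\partial K\) is then an extreme point of \(K\), and so lies in \(\partial Y\). Since the perimeters agree, \(\partial Y\) has no other component, and \(Y=K\).

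It remains to note that area and perimeter determine an ellipse. Indeed, the ellipse with semi-axes \(ce^s\) and \(ce^{-s}\) has area \(\pi c^2\) and perimeter
\[
c\int_0^{2\pi}\bigl(e^{2s}\cos^2\theta+e^{-2s}\sin^2\theta\bigr)^{1/2}\dd\theta,
\]
which is an even and strictly convex function of \(s\).

In case (2), equation \eqref{eq:space} shows that \(Y\) and \(E\) have the same intrinsic volumes. Hence \(\mu_Y'(0)=\mu_E'(0)=\frac12V_1(E)=\frac12V_1(Y)\). By Theorem~\ref{thm:ellipsoid}, \(Y\) is an ellipsoid, and the theorem of Petrov and Tarasov applies.
\end{proof}

\subsection{Twin sets}\label{sec:twins}

Let \(V\) be the space of real \(2\times3\) matrices, with inner product \(\operatorname{tr}(xy^{\mathrm T})\). The group \(G=O(2)\times O(3)\) acts isometrically on \(V\) by left and right multiplication. Its orbits are classified by the singular values, which range over the sector \(s_1\ge s_2\ge0\). This sector has a mirror symmetry. For \(x\in V\) with singular values \(s_1,s_2\), put
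\[
x^*=\frac1{\sqrt2}\begin{pmatrix}s_1+s_2&0&0\\0&s_1-s_2&0\end{pmatrix}.
\]
The map \(x\mapsto x^*\) is continuous and constant on orbits, \(|x^*|=|x|\), and \(x^{**}\) lies in the orbit of \(x\). The quartic polynomial
\[
q(x)=|x|^4-8\det(xx^{\mathrm T})=s_1^4-6s_1^2s_2^2+s_2^4
\]
satisfies \(q(x^*)=-q(x)\) and \(|q(x)|\le|x|^4\).

For \(n\ge6\), write \(\R^n=V\oplus\R^{n-6}\). Let \(G\) act trivially on the second summand, and put \((x,z)^*=(x^*,z)\).

\begin{definition}
The \define{twin} of a \(G\)-invariant compact set \(Y\subset\R^n\) is \(Y^*=\{y\mid y^*\in Y\}\).
\end{definition}

The twin is again compact and \(G\)-invariant, it contains \(y^*\) for each \(y\in Y\), and \(Y^{**}=Y\). The following proposition is proved in Section~\ref{sec:orbit-proof}.

\begin{prop}\label{prop:orbits}
Let \(y,y'\in\R^n\), and let \(g\in G\) be distributed according to Haar measure. Then \(|y-gy'|\) and \(|y^*-gy'^*|\) have the same probability distribution.
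\end{prop}

\begin{example}
Let \(x\in V\) be a unit matrix of rank one. Its orbit is \((S^1\times S^2)/\pm1\), and \(\langle x,gx\rangle\) is the cosine of a uniform angle times an independent variable uniform on \([-1,1]\). The orbit of \(x^*\) is a copy of \(SO(3)\), and in Euler angles \(\langle x^*,gx^*\rangle=\frac12(1+\cos\beta)\cos(\alpha+\gamma)\). Here the first factor is uniform on \([0,1]\). So the two distributions agree, although the two orbits are not even homeomorphic.
\end{example}

\begin{theorem}\label{thm:twins}
Every non-empty \(G\)-invariant compact set has the same magnitude function as its twin.
\end{theorem}

\begin{proof}
Fix \(t>0\), and write \(\sigma_y\) for the invariant probability measure on the orbit of \(y\). Given a finitely supported measure \(\nu=\sum a_i\delta_{y_i}\) of mass one on \(Y\), put
\[
\bar\nu=\sum a_i\sigma_{y_i},\qquad\nu^*=\sum a_i\sigma_{y_i^*}.
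\]
The function \(F_{\bar\nu}\) is the average of \(F_\nu\) over \(G\), and \(p_t\) is radial. By Jensen's inequality, \(I_t(\bar\nu)\ge I_t(\nu)\). Also,
\[
\|\bar\nu\|_t^2=\sum_{i,j}a_ia_j\int_Ge^{-t|y_i-gy_j|}\dd g=\|\nu^*\|_t^2
\]
by Proposition~\ref{prop:orbits}. So \(\nu^*\) is a measure of mass one on \(Y^*\) with \(I_t(\nu^*)\ge I_t(\nu)\). Taking the supremum over \(\nu\) and using \eqref{eq:max-energy}, we obtain \(\mu_{Y^*}(t)\ge\mu_Y(t)\). The reverse inequality follows because \(Y^{**}=Y\).
\end{proof}

\subsection{Non-isometric convex bodies with the same magnitude function}\label{sec:counter}

To tell a set from its twin, we will use the two cones
\[
C_\pm=\{x\in V\mid q(x)=\pm|x|^4\}.
\]
The cone \(C_+\) is given by \(s_2=0\), so it consists of the matrices of rank at most one. The cone \(C_-\) is given by \(s_1=s_2\), so it consists of the matrices whose rows are orthogonal and of equal length. Each of them spans \(V\).

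\begin{lemma}\label{lem:cones}
The cone \(C_+\) contains a three-dimensional linear subspace, and the cone \(C_-\) does not.
\end{lemma}

\begin{proof}
The matrices with second row zero lie in \(C_+\). On a subspace contained in \(C_-\), taking the first row is injective. A three-dimensional such subspace would thus be the graph of a linear map \(J\colon\R^3\to\R^3\) with \(|Ja|=|a|\) and \(\langle Ja,a\rangle=0\) for all \(a\). But a skew-symmetric \(3\times3\) matrix is singular.
\end{proof}

An isometry between subsets of \(\R^n\) extends to an isometry of \(\R^n\). If both subsets are compact and symmetric about the origin, the extension fixes the origin, so it is an orthogonal map.

\begin{theorem}\label{thm:matrix}
The convex bodies \(K=\{s_1\le1\}\) and \(L=\{s_1+s_2\le\sqrt2\}\) in \(V\cong\R^6\) have the same magnitude function and are not isometric.
\end{theorem}

\begin{proof}
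These are balls for the operator norm and the trace norm, so they are convex and symmetric about the origin. Since \(L=K^*\), Theorem~\ref{thm:twins} gives \(\mu_K=\mu_L\). The rays through the points of \(K\) farthest from the origin make up \(C_-\), and the corresponding rays for \(L\) make up \(C_+\). By Lemma~\ref{lem:cones}, no orthogonal map takes \(K\) to \(L\).
\end{proof}

\begin{theorem}\label{thm:many}
For every \(n\ge6\) there are \(2^{\lfloor n/6\rfloor}\) pairwise non-isometric convex bodies in \(\R^n\) with the same magnitude function. They can be taken arbitrarily close to \(B^n\), with real-analytic boundaries of positive curvature.
\end{theorem}

\begin{proof}
Let \(k=\lfloor n/6\rfloor\), and write points of \(\R^n=V^k\oplus\R^{n-6k}\) as \(y=(x_1,\dots,x_k,z)\). Fix \(\varepsilon_1>\dots>\varepsilon_k>0\). For \(\kappa\in\{\pm1\}^k\), put
\[
P_\kappa(y)=\sum_{j=1}^k\kappa_j\varepsilon_jq(x_j),\qquad K_\kappa=\{y\mid|y|^4+P_\kappa(y)\le1\}.
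\]
On the unit sphere, \(|y|^4\) is positive and has positive definite Hessian. If \(\varepsilon_1\) is small then the same is true of \(|y|^4+P_\kappa\), and by homogeneity it is true for all \(y\ne0\). So \(K_\kappa\) is a convex body with real-analytic boundary of positive curvature, and it tends to \(B^n\) as \(\varepsilon_1\to0\).

Taking the twin with respect to the \(j\)th copy of \(V\) changes the sign of \(\kappa_j\). By Theorem~\ref{thm:twins}, all the bodies \(K_\kappa\) have the same magnitude function.

Suppose that an orthogonal map \(U\) takes \(K_\kappa\) to \(K_{\kappa'}\). By homogeneity, \(P_{\kappa'}\circ U=P_\kappa\). Now
\[
P_\kappa(y)\le\sum_j\varepsilon_j|x_j|^4\le\varepsilon_1|y|^4,
\]
and equality holds throughout exactly on the cone \(C_{\kappa_1}\) in the first copy of \(V\). So \(U\) takes \(C_{\kappa_1}\) onto \(C_{\kappa_1'}\), and Lemma~\ref{lem:cones} gives \(\kappa_1=\kappa_1'\). As the cone spans the first copy of \(V\), the map \(U\) preserves that copy and its orthogonal complement. Repeating the argument on the complement, we conclude that \(\kappa=\kappa'\).
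\end{proof}

\begin{remark}
Three questions remain unanswered by these results.
\begin{enumerate}
\item Does the magnitude function determine every convex body in dimensions two to five?
\item Leinster and Meckes \cite[\S5]{LM} ask whether it determines the intrinsic volumes of a convex body. Twins cannot provide a counterexample. By Proposition~\ref{prop:orbits}, the operation \(*\) preserves the distance between orbits, so the parallel bodies of twins are twins. By \eqref{eq:volume} and Steiner's formula, convex twins have the same intrinsic volumes.
\item Are odd-dimensional balls the only convex bodies with rational magnitude function? Theorem~\ref{thm:boxes} does not decide the matter for any particular box, such as the cube.
\end{enumerate}
\end{remark}

\section{Proofs of the auxiliary propositions}\label{sec:proofs}

It remains to prove Propositions~\ref{prop:local}, \ref{prop:analytic} and~\ref{prop:orbits}. The first two use a description of magnitude due to Meckes \cite[\S\S4--5]{Meckes15}, which is local when the dimension is odd. Let \(n=2m-1\), and give the Sobolev space \(H^m(\R^n)\) the inner product
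\begin{equation}\label{eq:sobolev}
(f,g)=\frac1{n!\,\omega_n}\sum_{j=0}^m\binom mj\int\nabla^jf\cdot\nabla^jg\dd x,
\end{equation}
where \(\nabla^jf\) is the tensor of all partial derivatives of order \(j\). The elements of \(H^m\) are continuous functions, and Meckes proves that for compact \(Y\),
\begin{equation}\label{eq:potential}
\mu_Y(1)=\min\{(f,f)\mid f\in H^m,\ f=1\text{ on }Y\}.
\end{equation}
We write \(f_Y\) for the minimizer. It is orthogonal to every function in \(H^m\) that vanishes on \(Y\).

\subsection{Proof of Proposition~\ref{prop:local}}

The argument is an instance of Widman's hole-filling technique \cite{Widman}. Replace \(A\) and \(B\) by \(tA\) and \(tB\), keeping the same names, so that we work at scale one and \(\delta\) is replaced by \(\delta t\). Write \(\mu_Y\) for \(\mu_Y(1)\).

If \(Y\subset Y'\) then \(f_{Y'}-f_Y\) vanishes on \(Y\), so \((f_Y,f_{Y'})=\mu_Y\). Expanding the right-hand side below, we therefore have
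\begin{multline}\label{eq:four}
\mu_{A\cup B}+\mu_{A\cap B}-\mu_A-\mu_B\\
=(f_{A\cup B}-f_B,\,f_{A\cup B}-f_A)-(f_A-f_{A\cap B},\,f_B-f_{A\cap B}).
\end{multline}
Each of the four differences on the right has squared norm at most \(\mu_{A\cup B}\).

In both inner products, the first entry has the form \(u=f_{Y'}-f_Y\) with \(Y\subset Y'\) and \(Y'\setminus Y\subset\{x_1\le-\delta t\}\). Let \(e(s)\) be the part of the integral defining \((u,u)\) that comes from \(\{x_1>s\}\). Fix a smooth function \(\psi\) on \(\R\), equal to zero on \((-\infty,0]\) and to one on \([1,\infty)\). For \(s\ge-\delta t\), the function \(\psi(x_1-s)u\) vanishes on \(Y'\), so it is orthogonal to both \(f_Y\) and \(f_{Y'}\), and hence to \(u\).

In the integral defining \((u,\psi(x_1-s)u)\), the region \(x_1>s+1\) contributes \(e(s+1)\). By the Leibniz rule, the region \(s<x_1<s+1\) contributes at most \(C(e(s)-e(s+1))\) in absolute value, where \(C\) depends only on \(n\) and \(\psi\). The total is zero, so
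\[
e(s+1)\le\theta\,e(s),\qquad\text{where }\theta=\frac C{C+1}<1 .
\]
Iterating gives \(e(0)\le\theta^{\delta t-1}\mu_{A\cup B}\).

By symmetry, the second entry of each inner product in \eqref{eq:four} satisfies the same bound on \(\{x_1<0\}\). Split the integrals at \(x_1=0\) and apply the Cauchy--Schwarz inequality on each side. This shows that \eqref{eq:four} is at most \(4\theta^{(\delta t-1)/2}\mu_{A\cup B}\) in absolute value. By \eqref{eq:volume}, the last factor is \(O(t^n)\), and the proposition follows. \qed

\subsection{Proof of Proposition~\ref{prop:analytic}}

Replacing \(\Phi_s\) by \(t\Phi_s\), we may assume that \(t=1\). Each \(\Phi_s\) is a diffeomorphism which is linear outside a compact set, so \(f\mapsto f\circ\Phi_s^{-1}\) is an automorphism of \(H^m\). Hence
\[
b_s(f,g)=(f\circ\Phi_s^{-1},\,g\circ\Phi_s^{-1})
\]
is a bounded and coercive form on \(H^m\). By \eqref{eq:potential}, \(\mu_{Y_s}(1)\) is the minimum of \(b_s(f,f)\) over \(f\in f_Y+N\), where \(N\) is the closed subspace of functions vanishing on \(Y\). This affine space does not depend on \(s\).

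Changing variables in \eqref{eq:sobolev} gives
\[
b_s(f,g)=\sum_{|\alpha|,|\beta|\le m}\int a_{\alpha\beta}(s,x)\,\partial^\alpha f\,\partial^\beta g\dd x,
\]
where each \(a_{\alpha\beta}\) is a polynomial in \(1/\det\nabla\Phi_s\) and in the derivatives of \(\Phi_s\) of orders \(1\) to \(m\). These derivatives are bounded in \(x\) and affine in \(s\), and the determinant is bounded away from zero, locally uniformly in \(s\). So \(s\mapsto a_{\alpha\beta}(s,\cdot)\) is real-analytic with values in \(L^\infty\), and \(s\mapsto b_s\) is real-analytic in norm.

The minimizer is \(f_Y+u_s\), where \(u_s\in N\) solves \(b_s(u_s,\cdot)=-b_s(f_Y,\cdot)\) on \(N\). Coercivity makes this equation invertible, and operator inversion is analytic. So \(u_s\), and with it the minimal value, depends real-analytically on \(s\). \qed

\subsection{Proof of Proposition~\ref{prop:orbits}}\label{sec:orbit-proof}

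The quartic \(q\) is a Cartan--M\"unzner polynomial \cite{Munzner}, and the symmetry \(q\mapsto-q\) is available because its two multiplicities are equal. Isometries of orbit spaces that respect the Laplacian are familiar in the theory of Riemannian foliations \cite{AR}, and the operations \(\Gamma_j\) below are the higher products of Mendes and Radeschi \cite{MR}. We give a direct proof of what we need.

If \(y=(x,z)\) and \(y'=(x',z')\), then
\[
|y-gy'|^2=|x|^2+|x'|^2-2\langle x,gx'\rangle+|z-z'|^2 .
\]
A bounded random variable is determined in distribution by its moments. So, writing
\[
N_k(x,x')=\int_G\langle x,gx'\rangle^k\dd g,
\]
it suffices to show that \(N_k(x,x')=N_k(x^*,x'^*)\) for every \(k\).

Let \(\mathcal P\) be the algebra of \(G\)-invariant polynomials on \(V\). Put \(\rho=|x|^2\) and \(\eta=\det(xx^{\mathrm T})\), so that \(q=\rho^2-8\eta\). On diagonal matrices, an element of \(\mathcal P\) is symmetric in the two diagonal entries and even in each. Since every orbit contains a diagonal matrix, \(\mathcal P=\R[\rho,\eta]=\R[\rho,q]\). The formula \((Tf)(x)=f(x^*)\) therefore defines a degree-preserving automorphism of \(\mathcal P\), with \(T\rho=\rho\) and \(Tq=-q\).

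We first check that \(T\) commutes with the Laplacian. If \(x\) has rows \(a,b\in\R^3\), then \(\eta=|a|^2|b|^2-\langle a,b\rangle^2\). Differentiating in \(a\) gives
\[
\nabla_a\eta=2|b|^2a-2\langle a,b\rangle b,\qquad|\nabla_a\eta|^2=4|b|^2\eta,\qquad\Delta_a\eta=4|b|^2,
\]
and similarly in \(b\). So \(|\nabla\eta|^2=4\rho\eta\) and \(\Delta\eta=4\rho\). We also have \(\Delta\rho^2=32\rho\) and \(\langle x,\nabla\eta\rangle=4\eta\). It follows that
\[
\Delta\rho=12,\quad\Delta q=0,\quad|\nabla\rho|^2=4\rho,\quad\langle\nabla\rho,\nabla q\rangle=8q,\quad|\nabla q|^2=16\rho^3 .
\]
By the chain rule, \(\Delta\) acts on \(\R[\rho,q]\) as
\[
4\rho\,\partial_\rho^2+16q\,\partial_\rho\partial_q+16\rho^3\,\partial_q^2+12\,\partial_\rho ,
\]
and this operator is unchanged when \(q\) is replaced by \(-q\).

Next, put \(\Gamma_j(f,f')=\nabla^jf\cdot\nabla^jf'\). Then \(\Gamma_0(f,f')=ff'\) and
\[
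2\,\Gamma_{j+1}(f,f')=\Delta\Gamma_j(f,f')-\Gamma_j(\Delta f,f')-\Gamma_j(f,\Delta f').
\]
By induction, \(\Gamma_j\) preserves \(\mathcal P\) and \(\Gamma_j(Tf,Tf')=T\,\Gamma_j(f,f')\). Let \(\mathcal P_k\subset\mathcal P\) consist of the homogeneous elements of degree \(k\). On \(\mathcal P_k\), the operation \(\Gamma_k\) takes constant values and defines an inner product. Since \(T\) fixes constants, it is an isometry for this inner product.

Finally, every homogeneous polynomial \(f\) of degree \(k\) satisfies
\[
\Gamma_k\bigl(f,\langle\cdot,x'\rangle^k\bigr)=k!\,\langle x',\nabla\rangle^kf=k!^2f(x').
\]
Averaging over the orbit of \(x'\), we obtain \(\Gamma_k(f,N_k(\cdot,x'))=k!^2f(x')\) for \(f\in\mathcal P_k\). As \(N_k(\cdot,x')\) itself lies in \(\mathcal P_k\), this means that
\[
N_k(x,x')=k!^2\sum_if_i(x)f_i(x')
\]
for every orthonormal basis \((f_i)\) of \(\mathcal P_k\). Applying this to the orthonormal bases \((Tf_i)\) and \((f_i)\) in turn gives
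\[
N_k(x,x')=k!^2\sum_if_i(x^*)f_i(x'^*)=N_k(x^*,x'^*),
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{AS} R.~Alexander and K.~B.~Stolarsky, \emph{Extremal problems of distance geometry related to energy integrals}, Trans. Amer. Math. Soc. \textbf{193} (1974), 1--31.

\bibitem{AR} M.~M.~Alexandrino and M.~Radeschi, \emph{Isometries between leaf spaces}, Geom. Dedicata \textbf{174} (2015), 193--201.

\bibitem{BC} J.~A.~Barcel\'o and A.~Carbery, \emph{On the magnitudes of compact sets in Euclidean spaces}, Amer. J. Math. \textbf{140} (2018), 449--494.

\bibitem{Boman} J.~Boman, \emph{A hypersurface containing the support of a Radon transform must be an ellipsoid. I: The symmetric case}, J. Geom. Anal. \textbf{31} (2021), 2726--2741.

\bibitem{CGP} D.~Carando, D.~Galicer and D.~Pinasco, \emph{Energy integrals and metric embedding theory}, Int. Math. Res. Not. (2015), no.~16, 7417--7435.

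\bibitem{GG} H.~Gimperlein and M.~Goffeng, \emph{On the magnitude function of domains in Euclidean space}, Amer. J. Math. \textbf{143} (2021), 939--967.

\bibitem{GGL} H.~Gimperlein, M.~Goffeng and N.~Louca, \emph{The magnitude and spectral geometry}, arXiv:2201.11363.

\bibitem{HNW} A.~Hinrichs, P.~Nickolas and R.~Wolf, \emph{A note on the metric geometry of the unit ball}, Math. Z. \textbf{268} (2011), 887--896.

\bibitem{Leinster} T.~Leinster, \emph{The magnitude of metric spaces}, Doc. Math. \textbf{18} (2013), 857--905.

\bibitem{LM} T.~Leinster and M.~W.~Meckes, \emph{The magnitude of a metric space: from category theory to geometric measure theory}, Measure Theory in Non-Smooth Spaces, De Gruyter, 2017, 156--193.

\bibitem{Meckes13} M.~W.~Meckes, \emph{Positive definite metric spaces}, Positivity \textbf{17} (2013), 733--757.

\bibitem{Meckes15} M.~W.~Meckes, \emph{Magnitude, diversity, capacities, and dimensions of metric spaces}, Potential Anal. \textbf{42} (2015), 549--572.

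\bibitem{Meckes20} M.~W.~Meckes, \emph{On the magnitude and intrinsic volumes of a convex body in Euclidean space}, Mathematika \textbf{66} (2020), 343--355.

\bibitem{MR} R.~A.~E.~Mendes and M.~Radeschi, \emph{Laplacian algebras, manifold submetries, and the inverse invariant theory problem}, Geom. Funct. Anal. \textbf{30} (2020), 536--573.

\bibitem{Munzner} H.~F.~M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren}, Math. Ann. \textbf{251} (1980), 57--71.

\bibitem{Pendyala} V.~S.~Pendyala, \emph{Thirteen results in magnitude theory}, arXiv:2610.13958.

\bibitem{PT} F.~Petrov and A.~Tarasov, \emph{Uniqueness of a three-dimensional ellipsoid with given intrinsic volumes}, Arnold Math. J. \textbf{6} (2020), 163--171.

\bibitem{RW} E.~Roff and S.~Willerton, \emph{The microscopic weighting on a metric space}, arXiv:2607.05349.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

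\bibitem{Widman} K.-O.~Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\bibitem{Willerton} S.~Willerton, \emph{The magnitude of odd balls via Hankel determinants of reverse Bessel polynomials}, Discrete Anal. (2020), Paper No.~5.

\end{thebibliography}

\end{document}
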